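\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\renewcommand{\O}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
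\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\iEnd}{\underline{\End}}

\begin{document}
\title{$p$-adic local systems on abeloids and\\ spectral covers of the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abeloid variety over a complete algebraically closed extension of $\Q_p$. We prove a structure theorem for all $p$-adic local systems on $A$, including those without a lattice, whose monodromy need not be abelian. More precisely, we classify vector bundles on the relative Fargues--Fontaine curve of $A$ up to modification: they are sums of direct images of line bundles, twisted by unipotent bundles, along finite covers of the Fargues--Fontaine curve. Lattices and period maps only give unramified covers. By solving a period problem, we construct uncountably many local systems of rank two on Tate curves for which the cover is ramified. These are $p$-adic analogues of Hitchin's harmonic tori.
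\end{abstract}
\centerline{\small\textbf{2020 MSC:} 14G45, 14G22, 14K15}
\tableofcontents

\section{Introduction}

Fix a complete algebraically closed extension $K$ of $\Q_p$ and a coefficient field $E\subset K$ that is finite over $\Q_p$. Let $C$ be the Fargues--Fontaine curve of $K^\flat$ and $E$. An $E$-local system $\LL$ on a rigid space $X$ defines a family $\LL\otimes_E\O_C$ of vector bundles on $C$ parametrised by $X$. We call such families \emph{$C$-bundles on $X$}, and we call two of them \emph{isogenous} if they differ by a modification at finitely many points of $C$. Our main result describes the isogeny category when $X$ is an abeloid (see Theorem~\ref{t:main}):

\begin{Theorem}\label{t:intro1}
Let $A$ be an abeloid variety over $K$. There is an equivalence of categories
\[
\left\{\begin{array}{c}C\text{-bundles on }A\\ \text{up to isogeny}\end{array}\right\}
\ \cong\ \bigoplus_{(\Sigma,\cL)}
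\left\{\begin{array}{c}\text{algebraic representations of }T_pA\otimes\G_a\\ \text{over the function field of }\Sigma\end{array}\right\},
\]
where $(\Sigma,\cL)$ runs through the spectral data of $A$. In particular, for every $E$-local system $\LL$ on $A$ there is an isogeny
\[
\LL\otimes_E\O_C\ \sim\ \bigoplus_{i=1}^r\pi_{i*}(\cL_i\otimes\cU_i)
\]
with uniquely determined spectral data $(\Sigma_i,\cL_i)$ and with $\cU_i$ unipotent.
\end{Theorem}

A \emph{spectral datum} consists of a finite cover $\pi\colon\Sigma\to C$ by a connected regular curve and a family $\cL$ of line bundles on $\Sigma$, parametrised by $A$ and trivial at $0$, that does not descend to a smaller cover. We call the $\Sigma_i$ the \emph{spectral covers} of $\LL$.

\paragraph{Local Systems without a Lattice.}
Heuer, Mann and Werner \cite{HMW} established the $p$-adic Corlette--Simpson correspondence for representations of the profinite group $\pi_1(A,0)$. Their proof writes the associated $v$-vector bundles as sums $\bigoplus L_i\otimes U_i$ of line bundles times unipotent bundles, and it describes the $U_i$ by representations of the vector group $T_pA\otimes\G_a$. It starts from the fact that $\pi_1(A,0)$ is abelian.

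The profinite group only sees local systems that have a lattice. General local systems are representations of de Jong's fundamental group \cite{dJ}, which is much larger. For example, the Gross--Hopkins period map gives a local system on $\mathbb P^1$ with monodromy group $\mathrm{SL}_2(\Q_p)$, and this pulls back to any elliptic curve. Theorem~\ref{t:intro1} says that the abelian structure of \cite{HMW} survives nevertheless. The $v$-vector bundle $\LL\otimes_E\O$ is the fibre of $\LL\otimes_E\O_C$ at the distinguished point $\infty\in C$. To see the decomposition, one has to pass from $\infty$ to the generic point of $C$, and then to a finite cover.

\paragraph{Ramified Spectral Covers.}
Call a local system \emph{elementary} if its spectral covers are unramified over $C$. Local systems with a lattice or with abelian monodromy are elementary, and so are those pulled back from $p$-adic period domains. The same holds for everything obtained from these by tensor operations, subquotients and extensions (Corollary~\ref{c:elementary}). One might therefore guess that all local systems on abeloids are elementary. This is false (see Theorem~\ref{t:tate}):

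\begin{Theorem}\label{t:intro2}
Let $q\in E$ with $0<|q|<1$ and let $A=\G_m/q^\Z$ be the Tate curve over $K$. There are uncountably many $E$-local systems of rank two on $A$ whose spectral covers are pairwise non-isomorphic double covers of $C$, each branched at exactly two points. None of these local systems is elementary.
\end{Theorem}

\paragraph{Proof Strategy.}
The proof of Theorem~\ref{t:intro1} has three steps.
\begin{enumerate}
\item At a closed point $y\in C$ where Fontaine's period $t$ does not vanish, the fibre of a $C$-bundle behaves like a bundle with flat connection. In particular, it has a monodromy group.
\item The group law of $A$ forces this group to be commutative. By finiteness of cohomology, it follows that the $C$-bundle has a large algebra of meromorphic endomorphisms. The centre of this algebra defines the spectral covers.
\item The eigenlines are at first only meromorphic along the zeros of $t$. We extend them to line bundles by translating their indeterminacy loci.
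\end{enumerate}
For Theorem~\ref{t:intro2}, we start with two copies of $C$ meeting at $\infty$ and smooth the node. A natural family of line bundles parametrised by the perfectoid multiplicative group descends to $A$ if two periods vanish. The linearisation of this condition is governed by a vector bundle of rank three on $C$, which we show to be trivial.

\paragraph{Related Work.}
The $p$-adic Simpson correspondence goes back to Faltings \cite{Fal} and Deninger--Werner \cite{DW}. Heuer \cite{Heu} proved that $v$-vector bundles and Higgs bundles are equivalent on every smooth proper rigid space. For recent work on the locus of representations, see \cite{HX,XZ}. The representations considered there, as in \cite{HMW}, have compact image.

Kedlaya--Liu \cite{KL} related arbitrary local systems to relative Fargues--Fontaine curves. Our main external input is the finiteness theorem of Ansch\"utz--Le Bras--Mann \cite{ALBM}; see also \cite{KLfin}. The principle behind step~1 is known, see \cite{KL2,ALBRS}. We include a direct proof of the form that we need.

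Our model is Hitchin's classification of harmonic maps from a torus to the $3$-sphere by spectral curves \cite{Hit}, see also \cite{PS}, with $C$ in the role of the twistor line. Solving period conditions by opening nodes is a standard method in that theory \cite{EKT}. We are not aware of an earlier $p$-adic version of either theorem.

\paragraph{Outlook.}
Theorem~\ref{t:intro1} is a classification up to isogeny. We do not determine which isogeny classes contain a local system, and we do not compute the set of all spectral data. We return to these points in \S\ref{s:open}.

\section{Preliminaries on families of bundles}

\subsection{Recollections on the Fargues--Fontaine curve}

For a perfectoid space $S$ over $K$, let $C_S=Y_S/\varphi^\Z$ be the adic Fargues--Fontaine curve of $S^\flat$ and $E$. We identify $C=C_{\Spa K}$ with its schematic version by GAGA, and we write $F$ for its function field. We use the following facts from \cite{FF} and \cite[\S II.2]{FS}. The residue field $K_y$ of a closed point $y$ is an untilt of $K^\flat$. Closed points have degree one, and the degree identifies the Picard group with $\Z$. Every vector bundle is a sum of stable bundles $\O(\lambda)$ with $\lambda\in\Q$. Finally, $H^0(C,\O)=E$ and $H^1(C,\O)=0$.

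Fix a compatible system $\varepsilon\in K^\flat$ of primitive $p$-power roots of unity and put $t=\log[\varepsilon]$. The finitely many zeros of $t$ on $C$ are the \emph{infinite} points, and all other closed points are \emph{finite}. The inclusion $E\subset K$ singles out an infinite point $\infty$.

A \emph{cover} is the normalisation $\pi\colon\Sigma\to C$ of $C$ in a finite field extension $F_\Sigma$ of $F$. A closed point of $\Sigma$ is finite or infinite according to its image. The phrase ``for general $\sigma$'' means for all but finitely many closed points.

\begin{Definition}
Let $X$ be a rigid space or a diamond over $K$. A \emph{$C$-bundle} on $X$ is a compatible system of vector bundles on $C_S$ for all perfectoid $S\to X$. A \emph{$\Sigma$-bundle} is a compatible system of finite locally free modules over $\O_{C_S}\otimes_{\O_C}\pi_*\O_\Sigma$.
\end{Definition}

These satisfy $v$-descent. The functor $\LL\mapsto\LL\otimes_E\O_C$ identifies pro-\'etale $E$-local systems with the $C$-bundles that are trivial at every geometric point of $X$ \cite[Proposition II.2.1, Corollary II.2.20]{FS}.

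For a closed point $y$, the fibre $S_y$ of $C_S\to C$ is the untilt of $S^\flat$ over $K_y$. Let $\O_y$ be the $v$-sheaf $S\mapsto\O(S_y)$. A $\Sigma$-bundle $\cE$ has a fibre $\cE_\sigma$ at each point $\sigma$ over $y$. This is an \emph{$\O_y$-bundle}, that is, a finite locally free $\O_y$-module on $X_v$. If $y$ is infinite, then $\O_y\cong\O$, and $\cE_\sigma$ is a $v$-vector bundle. A perfect complex of $\O_y$-modules is a compatible system of perfect complexes of $\O(S_y)$-modules for affinoid perfectoid $S\to X$.

\begin{Theorem}[Ansch\"utz--Le Bras--Mann \cite{ALBM}]\label{t:fin}
Let $f\colon X\to X'$ be a smooth proper morphism of rigid spaces over $K$ and let $\cE$ be a $C$-bundle on $X$. Then the derived direct image $Rf_*\cE$ for the $v$-topology is a perfect complex on $C_S$ for each perfectoid $S\to X'$, compatibly with base change in $S$.
\end{Theorem}

Since $S_y\subset C_S$ is a Cartier divisor, the derived fibre of $Rf_*\cE$ at $y$ is $Rf_*(\cE_y)$.

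\subsection{Rigidity at finite points}

\begin{Proposition}\label{p:rigid}
Let $X$ be a connected smooth rigid space over $K$ and let $y\in C$ be a finite point. The cohomology sheaves of a perfect complex $\cK$ of $\O_y$-modules on $X$ are $\O_y$-bundles, and they commute with base change.
\end{Proposition}

\begin{proof}
Perfectoid rings are uniform, so it suffices to show that the dimensions $h^i(x)$ of the cohomology groups of the fibres of $\cK$ do not depend on the geometric point $x$. After an extension of $K$, the point $y$ remains a finite point. It is therefore enough to treat $x\in X(K)$. Let $U\subset X$ be a connected affinoid with a map to the unit polydisc $\mathbb B^d$ that is a composition of rational embeddings and finite \'etale maps. We show that each $x\in U(K)$ minimises $h^i$ on $U$. This implies that $h^i$ is constant on $U(K)$, and hence on $X(K)$.

Translate the coordinates so that $x$ maps to the origin. Let $\wt U\to U$ be the affinoid perfectoid space obtained by adjoining all $p$-power roots of the coordinates. It has a single point $\tilde x$ over $x$. As it is a limit of finite flat covers of $U$, it is connected. Put $V=\wt U_y$ and represent $\cK$ on $V$ by a bounded complex $P$ of finite projective modules.

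\emph{Step 1: The differentials of $P$ have constant rank near $\tilde x$.} Small neighbourhoods of $\tilde x$ in $V$ are perfectoid polydiscs of radius $\rho$. Their functions are series $\sum c_aT^a$ over $K_y$ with $a\in\Z[1/p]_{\geq0}^d$. Write $\|\cdot\|_\rho$ for the Gauss norm. The standard automorphisms $\gamma_1,\dots,\gamma_d$ of $\wt U\to U$ act by $\gamma_j(T^a)=u^{a_j}T^a$, where $u^{a_j}$ is the value of $[\varepsilon^{a_j}]$ at a fixed lift of $y$ to $Y_{\Spa K}$. Since $y$ is finite, $u$ is not a root of unity.

On a small polydisc, replace $P$ by a homotopy equivalent complex of free modules whose differentials vanish at the origin. As $\cK$ comes from $U$, there are chain maps $G_j\colon\gamma_j^*P\to P$ that reduce to the identity at the origin. For a differential $\delta\colon P^i\to P^{i+1}$ we have $G_j^{i+1}\gamma_j(\delta)=\delta G_j^i$. Therefore
\begin{equation}\label{e:small}
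\|\gamma_j(\delta)-\delta\|_\rho=o(\|\delta\|_\rho)\qquad\text{as }\rho\to0.
\end{equation}
Suppose that a monomial of total degree $m$ occurs in $\delta$. For small $\rho$, the norm $\|\delta\|_\rho$ is then attained at a non-constant monomial $T^a$ of total degree at most $m+1$. Choose $k$ with $p^k\geq m+1$ and $j$ with $a_j\neq0$. Then $p^k/a_j\in\Z_p$, so $|u^{a_j}-1|\geq|u^{p^k}-1|>0$. The last bound is independent of $\rho$, which contradicts \eqref{e:small}. Hence $\delta=0$.

\emph{Step 2: A function on $V$ that vanishes near $\tilde x$ is zero.} By the tilting equivalence, $V\to\Spa K_y\langle T^{1/p^\infty}\rangle$ is a composition of rational embeddings and finite \'etale maps. It thus descends to an affinoid $V_n$ that is \'etale over $\Spa K_y\langle T^{1/p^n}\rangle$ for some $n$, see \cite[\S7]{Sch}. Then
\[
\O(V)=\widehat{\bigoplus}_{a}\ \O(V_n)\,T^a,\qquad a\in\bigl(\Z[1/p]\cap[0,p^{-n})\bigr)^d.
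\]
Every neighbourhood of $\tilde x$ contains the preimage of a non-empty affinoid open of $V_n$. Since $V_n$ is smooth and connected, the identity theorem applies to each coefficient.

By Step 2, an exterior power of a differential of $P$ that vanishes near $\tilde x$ vanishes on $V$. By Step 1, all differentials therefore attain their maximal rank at $\tilde x$. So $h^i(x)$ is minimal.
\end{proof}

\begin{Corollary}\label{c:tannaka}
In this situation, morphisms of $\O_y$-bundles have constant rank. The $\O_y$-bundles on $X$ form a Tannakian category over $K_y$, and each $x\in X(K)$ gives a fibre functor $\omega_x$.
\end{Corollary}

\begin{proof}
Apply the proposition to complexes with two terms. In particular, a section of $\O_y$ that vanishes at $x$ is zero, so $\End(\O_y)=K_y$.
\end{proof}

\subsection{Isogenies}

From now on, $A$ is an abeloid variety over $K$. For a $\Sigma$-bundle $\cE$ on $A$, let $\cH^i(\cE)$ be its $i$-th direct image along $A\to\Spa K$. By Theorem~\ref{t:fin}, this is a coherent sheaf on $\Sigma$. The sheaf $\cH^0(\cE)$ is torsion-free, hence a vector bundle. The long exact sequence for multiplication by a uniformiser at $\sigma$ shows that the map
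\begin{equation}\label{e:bc}
\cH^0(\cE)\otimes k(\sigma)\longrightarrow H^0(A,\cE_\sigma)
\end{equation}
is always injective, and bijective for general $\sigma$.

\begin{Definition}
A \emph{meromorphic section} of $\cE$ is an element of the generic fibre of $\cH^0(\cE)$. The \emph{isogeny category} has the $\Sigma$-bundles as objects. Its morphisms $\Hom^\circ(\cE,\cE')$ are the meromorphic sections of $\iHom(\cE,\cE')$, and its isomorphisms are called \emph{isogenies}. We write $\omega(\cE)$ for the generic fibre of the vector bundle $0^*\cE$ on $\Sigma$.
\end{Definition}

We will often combine \eqref{e:bc} with the fact that kernels and images of maps of vector bundles on $\Sigma$ commute with specialisation to a general point.

\begin{Lemma}\label{l:omega}
The functor $\omega$ is faithful on the isogeny category, and $\cH^0(\O)=\O_\Sigma$. A morphism $f\in\Hom^\circ(\cE,\cE')$ is an isogeny if $\omega(f)$ is invertible.
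\end{Lemma}

\begin{proof}
Evaluation $\cH^0(\cE)\to0^*\cE$ is injective at general $\sigma$ by Corollary~\ref{c:tannaka}, so it is injective. This gives the first two claims. If $\omega(f)$ is invertible, then $f_\sigma$ is an isomorphism for general $\sigma$. By \eqref{e:bc}, composition with $f$ is then a bijection $\Hom^\circ(\cE',\cE)\to\End^\circ(\cE')$. So $f$ has a right inverse, which is an inverse by faithfulness.
\end{proof}

For a meromorphic section $s\neq0$, let $\ord_\sigma s$ be its order at $\sigma$ with respect to $\cH^0(\cE)$. Dividing by a power of a uniformiser and applying \eqref{e:bc} gives a non-zero section of $\cE_\sigma$, the \emph{leading term} of $s$.

\begin{Lemma}\label{l:ord}
The zero locus of the leading term is a proper Zariski-closed subset of $A$. It is empty if $\sigma$ is finite. In particular, $\ord_\sigma(s\otimes s')=\ord_\sigma s+\ord_\sigma s'$.
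\end{Lemma}

\begin{proof}
For finite $\sigma$, use Corollary~\ref{c:tannaka}. For infinite $\sigma$, the leading term is a section of a $v$-vector bundle. We use the local Simpson correspondence \cite[Theorem 3]{Fal}, \cite[Theorem 6.5]{HeuM}. It implies that, \'etale locally on $A$, a $v$-vector bundle with a section becomes isomorphic on a toric perfectoid cover to the pullback of an analytic vector bundle with a section. So the zero locus is \'etale locally Zariski-closed, hence Zariski-closed. The last claim follows because $A$ is irreducible.
\end{proof}

\subsection{Spectral data}

Let $P(\Sigma)$ be the group of $\Sigma$-line bundles $\cL$ on $A$ that are \emph{rigidified}, meaning equipped with a trivialisation of $0^*\cL$. By Lemma~\ref{l:omega}, these have no non-trivial automorphisms.

\begin{Lemma}\label{l:line}
\begin{enumerate}[(i)]
\item If $\cL\in P(\Sigma)$ and $\cL_\sigma$ is trivial for infinitely many $\sigma$, then $\cL$ is trivial.
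\item If $\Sigma'\to\Sigma$ is a map of covers that is generically Galois with group $G$, then $P(\Sigma)=P(\Sigma')^G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{e:bc}, both $\cH^0(\cL)$ and $\cH^0(\cL^{-1})$ are line bundles on $\Sigma$. Their pairing into $\O_\Sigma$ is perfect by Lemma~\ref{l:ord}. So $\cL$ is the pullback of $\cH^0(\cL)$, which is trivial by the rigidification.

(ii) Injectivity follows from (i). An invariant class has a unique $G$-equivariant structure compatible with the rigidification. The inertia group of a point $\sigma'$ acts on the fibre at $\sigma'$ through roots of unity. These are constant on the connected space $A$ and equal to $1$ at the origin. So all stabilisers act trivially on fibres. As we are in characteristic zero, the sheaf of invariants is then a $\Sigma$-line bundle which pulls back to the given one.
\end{proof}

\begin{Definition}
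A \emph{spectral datum} is a pair $(\Sigma,\cL)$ with $\cL\in P(\Sigma)$ such that $\cL$ does not come from a proper subfield of $F_\Sigma$ containing $F$. We consider these up to isomorphism over $C$.
\end{Definition}

By Lemma~\ref{l:line}, spectral data are the orbits of $\Gal(\overline F/F)$ on $\varinjlim_{F_\Sigma\subset\overline F}P(\Sigma)$, and $F_\Sigma$ is the field of definition of $\cL$.

\section{Monodromy at finite points}

\subsection{Commutativity}

Let $\tau_b$ denote translation by $b\in A(K)$. The following is a variant of the classical argument that the fundamental group of a group is abelian.

\begin{Proposition}\label{p:comm}
Let $\cE$ be a $C$-bundle on $A$ and let $y$ be a finite point.
\begin{enumerate}[(i)]
\item The Tannaka group $G_y\subset\mathrm{GL}(\omega_0\cE_y)$ of $\cE_y$ is commutative.
\item For each $b\in A(K)$ there is an isomorphism $\iota\colon\cE_y\to\tau_b^*\cE_y$ with $\iota a=(\tau_b^*a)\iota$ for all $a\in\End(\cE_y)$.
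\end{enumerate}
\end{Proposition}

\begin{proof}
Let $p_1,p_2,m\colon A\times A\to A$ be the projections and the sum, and put
\[
\mathcal N=p_{2*}\iHom(p_1^*\cE_y,m^*\cE_y).
\]
By Theorem~\ref{t:fin} and Proposition~\ref{p:rigid}, this is an $\O_y$-bundle on $A$ with fibres $\omega_b\mathcal N=\Hom(\cE_y,\tau_b^*\cE_y)$. Restriction to $\{0\}\times A$ gives a morphism
\[
\mathrm{ev}\colon\mathcal N\to(\omega_0\cE_y)^\vee\otimes_{K_y}\cE_y.
\]
It is injective because $\omega_0$ is faithful. So $\mathcal N$ lies in the Tannakian subcategory generated by $\cE_y$.

Let $g\colon\omega_0\to\omega_b$ be an isomorphism of fibre functors on this subcategory. Such a $g$ exists since $K_y$ is algebraically closed. Apply it to $\mathrm{id}\in\omega_0\mathcal N$. We obtain a morphism $\iota\colon\cE_y\to\tau_b^*\cE_y$. By naturality with respect to $\mathrm{ev}$, its fibre at $0$ is $g\colon\omega_0\cE_y\to\omega_b\cE_y$. This map is invertible and intertwines the actions of $\End(\cE_y)$, which proves (ii). For $b=0$, we see that every $g\in G_y(K_y)$ comes from an endomorphism of $\cE_y$. So it commutes with $G_y$.
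\end{proof}

\begin{Corollary}\label{c:centre}
Let $R=\End^\circ(\cE)$ and let $Z$ be its centre.
\begin{enumerate}[(i)]
\item We have $R=\End_Z(\omega(\cE))$.
\item For each $b\in A(K)$ there is an isogeny $\iota_b\colon\cE\to\tau_b^*\cE$ with $\iota_ba\iota_b^{-1}=\tau_b^*a$ for all $a\in R$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For general $y$, the algebra $R$ specialises to $R(y)=\End(\cE_y)$, which is the commutant of $G_y$, and $Z$ specialises to the centre $Z(y)$ of $R(y)$. Since $G_y$ is commutative, $G_y(K_y)\subset Z(y)$. So the commutant of $Z(y)$ is $R(y)$, and (i) follows by comparing dimensions.

For (ii), consider the subbundle of $\cH^0(\iHom(\cE,\tau_b^*\cE))$ that is cut out generically by the equations $\iota a=(\tau_b^*a)\iota$. Its general fibre contains an isomorphism. So its generic fibre contains an element $\iota_b$ with $\omega(\iota_b)$ invertible, and Lemma~\ref{l:omega} applies.
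\end{proof}

\subsection{Unipotent bundles}

\begin{Lemma}\label{l:unip}
For a finite point $y$, the category of successive extensions of trivial $\O_y$-bundles on $A$ is equivalent, via $\omega_0$, to the category of algebraic representations of $T_pA\otimes\G_a$ over $K_y$.
\end{Lemma}

\begin{proof}
Let $\wt A=\varprojlim_{[N]}A$. By \cite[Propositions 2.4 and 2.5]{HMW}, the complex $R\Gamma_v(\wt A,\O^+)$ is almost equal to $\O_K$. The sheaves $\O^+$ and $\O_y^+$ have the same tilt, so they agree modulo suitable pseudo-uniformisers. By completeness and quasi-compactness, it follows that $R\Gamma_v(\wt A,\O_y)=K_y$. Hence a successive extension of trivial bundles is trivial on $\wt A$. Descent identifies such bundles with continuous unipotent representations of $\pi_1(A,0)$ over $K_y$. The logarithm identifies these with linear maps from $T_pA\otimes K_y$ to commuting nilpotent matrices, as in \cite[\S4.2]{HMW}.
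\end{proof}

Let $\Lambda_n$ be the quotient of $\Sym_E(T_pA\otimes E)$ by the terms of degree at least $n$. The group $T_pA$ acts on $\Lambda_n$ through the exponential, and this defines a local system $\UU_n$ of invertible $\Lambda_n$-modules on $A$. For a vector bundle $N$ on $\Sigma$ with an action of $\Lambda_n$, put
\[
\cU(N)=\UU_n\otimes_{\Lambda_n}N.
\]
This is a $\Sigma$-bundle on $A$ whose pullback to $\wt A$ is constant.

An algebraic representation $M$ of $T_pA\otimes\G_a$ over $F_\Sigma$ is a finite $\Lambda_n\otimes_EF_\Sigma$-module for some $n$. It is the generic fibre of some $N$ as above: take the $\Lambda_n$-span of any vector bundle with generic fibre $M$. In the isogeny category, $\cU(M):=\cU(N)$ is independent of $N$ and functorial in $M$.

\section{The spectral decomposition}

\subsection{Extension of eigenlines}

At an infinite point, a morphism of $\Sigma$-bundles can drop rank along a subvariety of $A$. Homogeneity allows us to get around this. Write $\cE_\Sigma=\pi^*\cE$, so that $\End^\circ(\cE_\Sigma)=\End^\circ(\cE)\otimes_FF_\Sigma$.

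\begin{Proposition}\label{p:extend}
Let $\cE$ be a $C$-bundle on $A$ and let $a\in\End^\circ(\cE_\Sigma)$ be such that $\omega(a)$ has rank one. Then there are $\cL\in P(\Sigma)$ and $f\in\Hom^\circ(\cL,\cE_\Sigma)$ such that $\omega(f)$ and $\omega(a)$ have the same image.
\end{Proposition}

\begin{proof}
For each infinite point $\sigma$, let $W_\sigma\subsetneq A$ be the zero locus of the leading term of $a$. The Zariski topology of $A$ is Noetherian. So there are $b_1=0,b_2,\dots,b_r\in A(K)$ with $\bigcap_j(W_\sigma-b_j)=\emptyset$ for all infinite $\sigma$. Choose isogenies $\iota_j=\iota_{b_j}$ as in Corollary~\ref{c:centre}, with $\iota_1=\mathrm{id}$. Put
\[
\cE'=\bigoplus_j\tau_{b_j}^*\cE_\Sigma,\qquad a_{jk}=\iota_ja\iota_k^{-1},\qquad a'=(a_{jk})\in\End^\circ(\cE').
\]
Then $a_{jj}=\tau_{b_j}^*a$, and $\omega(a')$ has rank one. Since $\omega$ is faithful, we have $\bigwedge^2a'=0$, and $a_{jk}\otimes a_{11}=a_{j1}\otimes a_{1k}$ up to a permutation of tensor factors.

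Fix an infinite $\sigma$ and put $n_{jk}=\ord_\sigma a_{jk}-\ord_\sigma a$. Lemma~\ref{l:ord} gives $n_{jk}=n_{j1}+n_{1k}$. As $n_{kk}=0$, it follows that $n_{jk}=n_{j1}-n_{k1}$. By weak approximation, we can multiply each $\iota_j$ by an element of $F_\Sigma^\times$ so that all $n_{jk}$ vanish at all infinite points. The diagonal entries of the leading term of $a'$ are then the translates of the leading term of $a$. They have no common zero.

Let $\mathcal M\subset\cH^0(\iEnd(\cE'))$ be the line subbundle spanned by $a'$. We claim that the map of $\Sigma$-bundles $\mathcal M\to\iEnd(\cE')$ vanishes nowhere. Over the infinite points, we have just shown this. By Lemma~\ref{l:ord}, its restriction to $0\in A$ is non-zero at every closed point of $\Sigma$, so this restriction vanishes nowhere. Any remaining point becomes, after extending $K$, a pair of a $K$-point of $A$ and a finite point. Corollary~\ref{c:tannaka} over the larger field then proves the claim.

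Thus $\mathcal M\otimes\cE'\to\cE'$ vanishes nowhere and has vanishing second exterior power. Its image is therefore a line subbundle $\cL'\subset\cE'$. The first projection maps $\omega(\cL')$ onto the image of $\omega(a)$. Finally, $\cL=\cL'\otimes(0^*\cL')^{-1}$ is rigidified and isogenous to $\cL'$.
\end{proof}

\subsection{Classification up to isogeny}

\begin{Theorem}\label{t:main}
The functors $M\mapsto\pi_*(\cL\otimes\cU(M))$ define an $F$-linear equivalence
\[
\bigoplus_{(\Sigma,\cL)}\mathrm{Rep}_{F_\Sigma}(T_pA\otimes\G_a)\ \xrightarrow{\ \sim\ }\ \{C\text{-bundles on $A$ up to isogeny}\},
\]
where the sum runs over all spectral data. Under this equivalence, $\omega$ is the functor of the underlying $F$-vector space.
\end{Theorem}

\begin{proof}
\emph{Full faithfulness.} Let $(\Sigma,\cL)$ and $(\Sigma',\cL')$ be spectral data. Suppose that a component of the normalisation of $\Sigma\times_C\Sigma'$ contains infinitely many points $(\sigma,\sigma')$ with $\cL_\sigma\cong\cL'_{\sigma'}$. By Lemma~\ref{l:line}(i), the pullbacks of $\cL$ and $\cL'$ to this component agree. Since $F_\Sigma$ and $F_{\Sigma'}$ are the fields of definition, the two data are then equal and the component is the diagonal.

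For general $y$, the fibre of $\pi_*(\cL\otimes\cU(M))$ is $\bigoplus_{\sigma\mid y}\cL_\sigma\otimes\cU(M)_\sigma$. There are no non-zero maps between successive extensions of non-isomorphic line bundles in a Tannakian category. So by \eqref{e:bc} and Lemma~\ref{l:unip}, the space
\[
\Hom^\circ\bigl(\pi_*(\cL\otimes\cU(M)),\ \pi'_*(\cL'\otimes\cU(M'))\bigr)
\]
is zero if the data are different, and has $F$-dimension $[F_\Sigma:F]\cdot\dim_{F_\Sigma}\Hom(M,M')$ if they are equal. In the second case $\Hom(M,M')$ injects into it, as we see by applying $\omega$. The two spaces therefore agree.

\emph{Essential surjectivity.} Let $\cE$ be a $C$-bundle of rank $n$, and let $Z$ be the centre of $\End^\circ(\cE)$. Then $\omega(\cE)=\bigoplus_\m\omega(\cE)_\m$, where $\m$ runs over the maximal ideals of $Z$. Fix $\m$ and let $\Sigma$ be the cover with $F_\Sigma=Z/\m$. Let $e\in Z\otimes_FF_\Sigma$ be the idempotent of the local factor on which the multiplication map to $F_\Sigma$ is non-zero.

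The module $M=e\,\omega(\cE_\Sigma)$ over this factor is non-zero. It has the residue field $F_\Sigma$ both as a quotient and as a submodule. By Corollary~\ref{c:centre}(i), there is thus an element $a\in e\End^\circ(\cE_\Sigma)$ with $\omega(a)$ of rank one. Proposition~\ref{p:extend} gives $\cL\in P(\Sigma)$ and a non-zero $f\in\Hom^\circ(\cL,\cE_\Sigma)$ with $ef=f$. Put
\[
N=\cH^0\bigl(\iHom(\cL\otimes_E\UU_n,\cE_\Sigma)\bigr).
\]
This is a vector bundle on $\Sigma$ with an action of $\Lambda_n$, and evaluation gives a morphism
\[
\psi\colon\cL\otimes\cU(N)\to\cE_\Sigma.
\]

We claim that $\omega(\psi)$ is an isomorphism onto $M$. It suffices to check this at a general point $\sigma$, lying over $y$ say. Since $G_y$ is commutative, $\cE_y$ is the sum of its generalised eigenspaces. Each is a line bundle tensored with a unipotent bundle, and the line bundles are pairwise non-isomorphic. Any two non-zero unipotent bundles admit a non-zero map between them. Hence the projections to these eigenspaces are exactly the primitive central idempotents of $\End(\cE_y)$. The algebra $e(Z\otimes_FF_\Sigma)$ is the sum of $F_\Sigma e$ and a nilpotent ideal, so $e(\sigma)$ is one of these idempotents. As $f_\sigma\neq0$, the eigenspace $e(\sigma)\cE_y$ is the one that belongs to $\cL_\sigma$. By \eqref{e:bc} and Lemma~\ref{l:unip}, evaluation at $1\in\Lambda_n$ now gives
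\[
N\otimes k(\sigma)=\Hom(\cL_\sigma\otimes_E\UU_n,\cE_y)\xrightarrow{\ \sim\ }e(\sigma)\,\omega_0\cE_y.
\]
This proves the claim.

Since $F_\Sigma/F$ is separable, $Z_\m$ is canonically an $F_\Sigma$-algebra, and the trace $\pi_*\cE_\Sigma\to\cE$ maps $M$ isomorphically onto $\omega(\cE)_\m$. Summing over $\m$, we obtain a morphism
\[
\bigoplus_\m\pi_{\m*}(\cL_\m\otimes\cU(N_\m))\longrightarrow\cE
\]
that is invertible on $\omega$. It is an isogeny by Lemma~\ref{l:omega}. Each summand lies in the essential image: if $\cL_\m$ descends to a smaller cover, use the projection formula.
\end{proof}

This proves Theorem~\ref{t:intro1}. A $C$-bundle is \emph{elementary} if all covers $\Sigma$ that occur in it are unramified over $C$. By \cite[Th\'eor\`eme 8.6.1]{FF}, the unramified covers are the curves $C\otimes_EE'$ with $E'/E$ finite. The group $P(C\otimes_EE')$ is the group of $E'$-local systems of rank one on $A$.

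\begin{Corollary}\label{c:elementary}
Elementary bundles are stable under isogenies, duals and tensor products. The middle term of a short exact sequence of $C$-bundles is elementary if and only if the outer terms are. A local system $\LL$ is elementary in each of the following cases:
\begin{enumerate}[(i)]
\item $\LL$ has abelian monodromy, for example because it has a lattice.
\item $\LL\otimes_E\O_C$ is isogenous to a constant bundle, for example because $\LL$ is pulled back from the universal local system on a $p$-adic period domain.
\end{enumerate}
\end{Corollary}

\begin{proof}
The first claim holds because direct images along unramified covers commute with duals, and fibre products of unramified covers are unramified. The second holds because $\omega$ is exact. In case (i), the irreducible constituents of $\LL$ are local systems of rank one over finite extensions $E'$. A local system with a lattice is a representation of $\pi_1(A,0)$, which is abelian. In case (ii), the only spectral datum is $(C,\O)$. The universal local system on a period domain is by construction a modification of a constant bundle.
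\end{proof}

\section{Ramified spectral covers for Tate curves}

In this section $A=\G_m/q^\Z$ with $q\in E$ and $0<|q|<1$. Choose a compatible system $q^\flat$ of $p$-power roots of $q$. The two \emph{periods}
\[
f_1=t=\log[\varepsilon],\qquad f_2=\log([q^\flat]/q)
\]
are analytic functions near $\infty$ that vanish at $\infty$. Here we identify a neighbourhood of $\infty\in C$ with a neighbourhood of its canonical lift to $Y_{\Spa K}$. Let $B^+=B_{\mathrm{dR}}^+$ be the completed local ring at $\infty$. It has uniformiser $t$.

We will consider the double covers $s^2=1+h$ for small $h\in H^0(C,\O(2\infty))$. Throughout, sections of $\O(k\infty)$ are regarded as meromorphic functions.

\subsection{The linearised period problem}

\begin{Lemma}\label{l:indep}
The periods $f_1,f_2$ are $E$-linearly independent modulo $t^2B^+$.
\end{Lemma}

\begin{proof}
Suppose that $f_2\equiv ct$ with $c\in E$. Both periods are defined over $\mathbb C_p$. For $g\in\Gal(\overline E/E)$ we have $g(t)=\chi(g)t$ and $g(f_2)=f_2+\kappa(g)t$, where $\chi$ is the cyclotomic character and $\kappa$ is the Kummer cocycle of $q$. Hence $\kappa=c(\chi-1)$. But the Kummer class of $q$ in $H^1(E,\Q_p(1))\otimes E$ is non-zero, because $q$ has non-zero valuation.
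\end{proof}

For $k\geq1$ we have $H^1(C,\O(-k\infty))=B^+/(E+t^kB^+)$. So $f_i$ defines a class in $H^1(C,\O(-3\infty))=\Ext^1(\O(2\infty),\O(-\infty))$. Together, the two classes give an extension
\[
0\to\O(-\infty)^{\oplus2}\to\cV\to\O(2\infty)\to0.
\]
Up to sign, its connecting map is
\[
\beta\colon H^0(C,\O(2\infty))\to H^1(C,\O(-\infty))^{\oplus2},\qquad h\mapsto([hf_1],[hf_2]),
\]
where brackets denote classes of principal parts at $\infty$.

\begin{Proposition}\label{p:linear}
The bundle $\cV$ is trivial. Thus $\beta$ is surjective, and its kernel has dimension three over $E$. The kernel contains the constants, and each of its non-constant elements has a double pole at $\infty$.
\end{Proposition}

\begin{proof}
The bundle $\cV$ has rank three and degree zero, so we must show that it is semistable. Otherwise $\cV^\vee$ has a stable subbundle of positive slope and rank at most two. Then there is either a non-zero map $\O(\infty)\to\cV^\vee$ or an injection $\O(1/2)\to\cV^\vee$. We compose with the projection $\cV^\vee\to\O(\infty)^{\oplus2}$, whose kernel is $\O(-2\infty)$.

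In the first case, the composite is a non-zero vector $(a_1,a_2)\in E^2$ along which the extension splits. So $a_1f_1+a_2f_2\in E+t^3B^+$. The constant term is zero, contradicting Lemma~\ref{l:indep}.

In the second case, the composite is injective. Indeed, a non-zero kernel would be a line bundle of degree at most $-2$, and the image would be a line bundle of degree at least $3$ in $\O(\infty)^{\oplus2}$. So the cokernel has length one, at a point $y$ say, and the image contains $\O(\infty-y)^{\oplus2}$. Let $k$ be a function with divisor $y-\infty$. The extension splits along the two maps $(k,0),(0,k)\colon\O\to\O(\infty)^{\oplus2}$. So $kf_i\equiv c_i$ modulo $t^2B^+$ for some $c_i\in E$. Choose $(a_1,a_2)\neq0$ in $E^2$ with $a_1c_1+a_2c_2=0$. As $k$ has no zero at $\infty$, we get $a_1f_1+a_2f_2\in t^2B^+$. This is again a contradiction.

Constants lie in $\ker\beta$ because the $f_i$ vanish at $\infty$. If $h\in\ker\beta$ had a simple pole, then both values $(hf_i)(\infty)$ would lie in $E$, which Lemma~\ref{l:indep} excludes.
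\end{proof}

\subsection{Solving the period problem}

Fix a non-constant $v_0\in\ker\beta$. Fix also a function $z\in F$ with a simple zero at $\infty$ and no other zero. For an integer $N$, consider the quasi-compact open subsets
\[
D=\{|z|\leq|p|^N\},\qquad D'=\{|z|\geq|p|^N\},\qquad \partial=D\cap D'
\]
of the adic curve $C$. We give their rings of functions the supremum norms, which makes them Banach $E$-algebras. The sets $D$ form a basis of neighbourhoods of $\infty$. We fix $N$ so large that the following conditions hold:
\begin{enumerate}[(a)]
\item $D$ lies in the neighbourhood chosen above and contains no infinite point except $\infty$.
\item $\|z\|_D\cdot\|f_i/z\|_D<|p|^2$, and $[\varepsilon]=\exp f_1$ and $[q^\flat]=q\exp f_2$ on $D$.
\item $-z^2v_0$ is the square of a unit of $\O(D)$.
\end{enumerate}
Condition (c) can be met because $z^2v_0$ has a non-zero value at $\infty$, whose residue field is algebraically closed.

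We regard $H^0(C,\O(2\infty))$ as a closed subspace of $\O(D')\times\O(D)$ via $h\mapsto(h,z^2h)$. Choose a closed hyperplane $W$ in it with $v_0\in W$ and $1\notin W$. For small $h$, the binomial series defines $\alpha=\sqrt{1+h}\in\O(D')^\times$.

\begin{Proposition}\label{p:period}
There are uncountably many $h\in W$ with the following properties:
\begin{enumerate}[(i)]
\item There are $H_i\in\O(D')$ and $g_i\in\O(D)$ with
\begin{equation}\label{e:period}
f_i=H_i+z\alpha g_i\quad\text{on }\partial,\qquad i=1,2.
\end{equation}
\item The divisor of $1+h$ is $y_1+y_2-2\infty$ for two distinct finite points $y_1,y_2$.
\end{enumerate}
Moreover, we can require $h$, $H_i$ and $g_i-f_i/z$ to be arbitrarily small.
\end{Proposition}

\begin{proof}
Consider the analytic map of Banach $E$-spaces
\[
\Phi(h,H_1,g_1,H_2,g_2)=(H_i+z\sqrt{1+h}\,g_i-f_i)_{i=1,2}\in\O(\partial)^2,
\]
defined for small $h\in W$. It vanishes at $h=0$, $H_i=0$, $g_i=f_i/z$. Its derivative there is
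\[
(h,H_i,g_i)\longmapsto(H_i+zg_i+\tfrac12hf_i)_{i=1,2}.
\]
By Mayer--Vietoris, the map $(H,g)\mapsto H+zg$ has kernel $H^0(C,\O(-\infty))=0$, and its cokernel embeds into $H^1(C,\O(-\infty))$. The derivative induces $\frac12\beta|_W$ on these cokernels. Since $\beta(1)=0$, Proposition~\ref{p:linear} shows that the derivative is surjective, and that its kernel projects isomorphically onto the plane $W_0=W\cap\ker\beta$.

Choose a closed complement $W_1$ of $W_0$ in $W$. The implicit function theorem gives a zero of $\Phi$ for each small $v\in W_0$, depending continuously on $v$, with
\[
h=v+r(v),\qquad r(v)\in W_1,\qquad \|r(v)\|=o(\|v\|).
\]
This proves (i) for these $h$, which are pairwise distinct.

Now take $v=p^{2n}(v_0+v')$ with $n$ large and $v'\in W_0$ small. There are uncountably many such $v$. By (c) and the binomial series, $-z^2h=b^2$ for a unit $b\in\O(D)^\times$ of small norm. Hence
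\[
z^2(1+h)=(z-b)(z+b)\quad\text{on }D.
\]
Multiplication by $z$ on $\O(D)$ is injective with closed image, so $\|zf\|\geq c\|f\|$ for some $c>0$. We may assume that $\|b\|<c$. If $z\pm b$ were a unit, its inverse would have norm at most $1/c$, and then $z$ would be a unit. So each factor has a zero in $D$. Since $b$ is a unit, these zeros are distinct and different from $\infty$. By (a), they are finite points. For degree reasons they are simple and there are no others.
\end{proof}

\subsection{Construction of the local systems}

Fix a sufficiently small solution as in Proposition~\ref{p:period}, and define $\pi\colon\Sigma_h\to C$ by
\[
\pi_*\O_{\Sigma_h}=\O\oplus\O(-\infty)\,s,\qquad s^2=1+h.
\]
This is a connected regular double cover, branched at $y_1$ and $y_2$. Over $D$, its ring of functions is $\O(D)[w]$ with $w=zs$. Over $D'$, it splits into the two sheets $s=\pm\alpha$.

\begin{Theorem}\label{t:tate}
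There is an $E$-local system $\LL_h$ of rank two on $A$ whose only spectral cover is $\Sigma_h$. The covers $\Sigma_h$ for different $h$ have different branch loci.
\end{Theorem}

\begin{proof}
\emph{Step 1: A family of line bundles.} Let $\wt\G_m=\varprojlim_{[p]}\G_m$, and let $x$ be the coordinate on its tilt. Then $\wt\G_m\to A$ is a torsor under $\Z_p\times\Z$, where $(m,n)$ acts by $x\mapsto\varepsilon^m(q^\flat)^nx$. For $S\to\wt\G_m$, the Teichm\"uller lift $[x]$ is a unit on the preimage $D_S\subset C_S$ of $D$.

Define a $\Sigma_h$-line bundle on $\wt\G_m$ by gluing trivial bundles as follows. A section consists of a function $u$ on the part of the cover over $D_S$ and functions $v^+,v^-$ on the two sheets over $D'_S$, such that
\begin{equation}\label{e:glue}
v^+=[x]\,u|_{s=\alpha},\qquad v^-=z^{-1}u|_{s=-\alpha}\qquad\text{on }\partial_S.
\end{equation}

\emph{Step 2: Descent to $A$.} For $(m,n)\in\Z_p\times\Z$, put $f=mf_1+nf_2$, and define $H$ and $g$ in the same way. The element $(m,n)$ multiplies $[x]$ by $q^n\exp f$. Consider the map
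\begin{equation}\label{e:descent}
u\mapsto\exp\bigl(-\tfrac12(f+wg)\bigr)u,\qquad v^+\mapsto q^n\exp(\tfrac12H)\,v^+,\qquad v^-\mapsto\exp(-\tfrac12H)\,v^-.
\end{equation}
The exponentials converge by (b) and the smallness of the solution, because $\|w^2\|_D\leq\|z\|_D^2$. On the two sheets over $\partial$ we have $w=\pm z\alpha$, and \eqref{e:period} gives
\[
f-\tfrac12(f+z\alpha g)=\tfrac12H,\qquad-\tfrac12(f-z\alpha g)=-\tfrac12H.
\]
So \eqref{e:descent} carries the gluing \eqref{e:glue} for $[x]$ to the gluing for $q^n\exp(f)[x]$. The multipliers are independent of $x$, and they are continuous homomorphisms in $(m,n)$. They therefore form a descent datum, which yields a $\Sigma_h$-line bundle $\cL$ on $A$. Put $\cE=\pi_*\cL$.

\emph{Step 3: $\cE$ comes from a local system.} In the basis $1,w$, the gluing matrix \eqref{e:glue} has determinant $-2[x]\alpha$. This is a unit on $D_S$ times a unit on $D'_S$. So the fibre $\cE_\xi$ at any geometric point $\xi$ of $A$ has degree zero. If it were non-trivial, there would be a non-zero map $\O(1)\to\cE_\xi$. This extends to an $\O_{\Sigma_h}$-linear map
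\[
\O(1)\oplus\O\ \cong\ \O(1)\otimes\pi_*\O_{\Sigma_h}\longrightarrow\cE_\xi.
\]
The function $1+h$ has a simple zero, so $\Sigma_h$ stays irreducible over the field of definition of $\xi$. Generically, our map is thus a non-zero map of lines over a field. Hence it is injective. This is impossible, since the source has rank two and degree one. So $\cE$ is trivial at every geometric point, and $\cE=\LL_h\otimes_E\O_C$ for a local system $\LL_h$.

\emph{Step 4: The spectral cover.} Rigidifying $\cL$ does not change the isogeny class of $\cE$. It remains to show that the rigidified bundle does not descend to $C$. For this, it suffices to find a closed point $y\in D'$ such that the fibres of $\cL$ at the two points over $y$ are not isomorphic.

Let $\ell\neq p$ be a prime. Choose a classical point $y\in Y_{\Spa K}$ with $|[q^\flat](y)|=|q(y)|^\ell$. For example, take the zero of $\varpi_E-[a]$, where $\varpi_E$ is a uniformiser of $E$ and $a$ is a suitable root of $q^\flat$. On the Frobenius translates of $D$, the ratio $\log|[q^\flat]|/\log|q|$ is a power of $p$. So $y$ maps into $D'$.

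By \eqref{e:descent}, an isomorphism between the two fibres would be a non-zero function $\sum_{a\in\Z[1/p]}c_a[x]^a$ on $(\wt\G_m)_y$ that is an eigenvector for $x\mapsto q^\flat x$, with an eigenvalue of absolute value $|q(y)|^{\pm1}$. If $c_a\neq0$, this forces $\ell a=\pm1$, which is impossible. Hence $\Sigma_h$ is the spectral cover of $\LL_h$.

Finally, if $\Sigma_h$ and $\Sigma_{h'}$ have the same branch locus, then $1+h=c(1+h')$ with $c\in E^\times$. Since $h,h'\in W$ and $1\notin W$, we get $h=h'$.
\end{proof}

Together with Proposition~\ref{p:period}, this proves Theorem~\ref{t:intro2}.

\begin{Remark}
The $v$-vector bundle of $\LL_h$ does not reveal that $\LL_h$ is not elementary. At the two points over $\infty$ we have $f=0$ and $w=\pm w_0$ with $w_0\neq0$. By \eqref{e:descent}, the bundle $\LL_h\otimes_E\O$ is therefore the sum of the line bundles attached to the characters
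\[
(m,n)\mapsto\exp\bigl(\mp\tfrac12w_0(mg_1(\infty)+ng_2(\infty))\bigr)\in1+\m_K.
\]
So it is pro-finite-\'etale, and it falls under the correspondence of \cite{HMW}. By Corollary~\ref{c:elementary}, the local system $\LL_h$ itself has non-abelian monodromy and no lattice.
\end{Remark}

\section{Open questions}\label{s:open}

\begin{enumerate}
\item Does every spectral datum occur in a local system? More precisely, which of the isogeny classes in Theorem~\ref{t:main} contain one?
\item Can the groups $P(\Sigma)$ be described by period conditions like \eqref{e:period} for all abeloids and all covers?
\item Our examples use the toric uniformisation of $A$. Are there ramified spectral covers for abeloids with good reduction, or for simple abeloids of dimension at least two?
\end{enumerate}

\end{document}
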